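\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\sER}{\mathsf{succ}\text{-}\exists\mathbb{R}}

\begin{document}

\title{Optimal Differences of Non-Deterministic Abstract Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The difference of two Abstract Probabilistic Automata (APAs) is the set
  of implementations of the first which violate the second. Delahaye,
  Fahrenberg, Larsen and Legay approximated this set for deterministic
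  APAs. We treat arbitrary APAs and obtain optimal approximations: a least
  APA containing the difference, and a chain of under-approximations which
  converges to it and eventually contains every other under-approximation.
  This also determines when the difference is itself an APA. The size and
  the rate of convergence are matched by lower bounds. If the second APA is
  deterministic, a single under-approximation with polynomially many states
  is already at distance zero from the difference, even for the
  limit-average distance. Without determinism this fails. Non-emptiness of
  the difference is NEXPTIME-complete for linear constraints, and complete
  for the succinct existential theory of the reals for polynomial ones.
\end{abstract}

\maketitle

\section{Introduction}

Probabilistic automata (PAs)~\cite{SL94} describe systems which make both
non-deterministic and random choices. Abstract Probabilistic Automata
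(APAs)~\cite{APA13} specify such systems. Their transitions are either
required or merely allowed, and they carry constraints in place of
distributions. An APA $N$ thus stands for a set $\sem N$ of
implementations. When a designer replaces a specification $N_2$ by $N_1$,
the set $\Delta=\sem{N_1}\setminus\sem{N_2}$ records all the behavior which
has become legal, and one would like to have it as a specification.

Delahaye, Fahrenberg, Larsen and Legay~\cite{DFLL14} observed that $\Delta$
need not be the implementation set of any APA. For \emph{deterministic}
$N_1$ and $N_2$ they constructed an over-approximation and a sequence of
under-approximations. Their main theorem says that the sequence converges,
in a discounted distance, to the over-approximation and to $\Delta$. Their
construction follows the failure of syntactic refinement, which for
non-deterministic APAs may fail although $\Delta$ is empty. They leave open
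both the non-deterministic case and the case of limit-average distances. The
first restriction is a serious one, as even their own operators return
non-deterministic APAs.

Our main result, Theorem~\ref{th:main}, removes all hypotheses on $N_1$ and
$N_2$ and strengthens the conclusion. Many inequivalent APAs can be at
distance zero from $\Delta$. We construct the \emph{least} APA
$N_1\setminus^*N_2$ which contains $\Delta$, so that for every APA $M$,
\[
  \sem{N_1\setminus^*N_2}\subseteq\sem M
  \iff \sem{N_1}\subseteq\sem{N_2}\cup\sem M .
\]
This is the law which defines difference in a co-Heyting algebra. We also
construct under-approximations $N_1\setminus^KN_2$ which exhaust $\Delta$
and converge exponentially fast. Every APA $M$ with
$\sem M\subseteq\Delta$ is contained in the one whose index is the product
of the numbers of states of $M$ and $N_2$. It follows that $\Delta$ is
representable precisely when $N_1\setminus^*N_2$ and $N_2$ have no common
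implementation.

As a second contribution, we sharpen the theorem of~\cite{DFLL14} in its
original setting. If $N_2$ is deterministic, no passage to the limit is
needed: the thorough distance from $\Delta$ to $N_1\setminus^KN_2$ is zero
for a polynomially bounded $K$, and the same holds for the limit-average
distance (Theorem~\ref{th:det}). For a non-deterministic $N_2$ with two
states, on the other hand, \emph{no} APA over- or under-approximates
$\Delta$ in the limit-average distance (Theorem~\ref{th:rate}).

Lastly, we determine the cost of non-determinism. Exponentially many states
are necessary for any non-trivial approximation, and the rate of convergence
cannot be improved in general (Section~\ref{se:lower}). Deciding whether
$\Delta\ne\emptyset$ is NEXPTIME-complete for linear constraints and
$\sER$-complete for polynomial constraints (Theorem~\ref{th:complexity}).

\subsection*{Related work}

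From~\cite{DFLL14} we take the distances and two ideas: a state of the
difference should name the reason why $N_2$ is violated, and a counter
should bound how long the violation is postponed. Our proofs do not rely on
the results of that paper. Lemma~\ref{le:joint} is a version with explicit
depth of the conjunction and pruning operators of~\cite{APA13}.

Inclusion of implementation sets, or \emph{thorough refinement}, is
EXPTIME-complete for modal transition systems~\cite{BKLS12} and for the
Interval Markov Chains of~\cite{JL91}, see~\cite{IMC12}. Playing one state
against a set of states, inside a least fixed point, is the method
of~\cite{BKLS12}, and we use it as well. Related subset constructions exist
for coalgebra automata~\cite{KV08} and for the probabilistic $\mu$-calculus,
where satisfiability remains in EXPTIME with polynomial
inequalities~\cite{HS22}. APA constraints differ from these modalities in
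that they quantify over redistributions of probability mass, and our
hardness proof exploits this. The works just cited do not construct
approximations of differences. For disjunctive modal specifications, the
lack of a difference operator is noted in~\cite{Fah22}.

We identify the least over-approximation with a topological closure. This is
a safety closure in the sense of~\cite{AS85}, which has been studied for
branching time in~\cite{MT01} and for Markov chains in~\cite{KSZ14}.
Huth~\cite{Huth05} gives a topological account of the implementation sets of
modal transition systems. What we need to show here is that the closure of
$\Delta$ is again given by a finite APA.

\section{Background}

We write $\Dist(X)$ for the set of probability distributions on a finite set
$X$, and $f_*\mu$ for the image of $\mu$ under a map $f$. A
\emph{constraint} is identified with its set of solutions, which may be any
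subset of $\Dist(X)$. Finite sets $A$ of actions and $AP$ of atomic
propositions are fixed, and subsets of $AP$ are called \emph{valuations}.

\begin{defi}
  An \emph{APA} consists of a finite set $S$ of states, a set
  $S_0\subseteq S$ of initial states, a map $V:S\to2^{2^{AP}}$, and a finite
  set of \emph{transitions} $(s,a,\varphi)$ with $s\in S$, $a\in A$ and
  $\varphi\subseteq\Dist(S)$. Some transitions are marked as \emph{must}
  transitions, and the others are \emph{may} transitions. A \emph{PA} is an
  APA with one initial state, one valuation $V(p)$ for each state $p$, and
  only must transitions, each of which leads to a single distribution.
\end{defi}

A state $s$ \emph{admits} the valuations in $V(s)$. An APA is in
\emph{single valuation normal form} (SVNF) if no state admits more than one
valuation. If a construction lists the same transition as may and as must,
then it is a must transition.

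Let $\suc_{s,a}(v)$ be the set of states $s'$ which admit $v$ and have
$\mu(s')>0$ for some transition $(s,a,\varphi)$ and some $\mu\in\varphi$. An
APA is \emph{deterministic} if it has one initial state, at most one
transition for each state and action, and $|\suc_{s,a}(v)|\le1$ for all
$s,a,v$.

\section{Refinement and Distances}

A \emph{coupling} of $\mu\in\Dist(X)$ and $\mu'\in\Dist(Y)$ is a
distribution on $X\times Y$ with these marginals. For
$R\subseteq X\times Y$ we write $\mu\Subset_R\mu'$ if some coupling is
supported on $R$. This is equivalent to the definition by correspondence
functions in~\cite{DFLL14}. We say that $\mu$ \emph{matches} a constraint
$\varphi$, or a transition with this constraint, \emph{via $R$} if
$\mu\Subset_R\mu'$ for some $\mu'\in\varphi$. Two couplings with a common
marginal can be glued along it, by making the two other coordinates
conditionally independent. In particular, $\mu\Subset_R\mu'\Subset_{R'}\mu''$
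implies $\mu\Subset_{R;R'}\mu''$ for the composite relation $R;R'$.

\begin{defi}
  For APAs $N,N'$ and $R\subseteq S\times S'$, let $F(R)$ consist of the
  pairs $(s,s')$ with $V(s)\subseteq V'(s')$ such that
  \begin{enumerate}
  \item for each must transition $(s',a,\varphi')$ there is a must
    transition $(s,a,\varphi)$ such that all $\mu\in\varphi$ match
    $\varphi'$ via $R$, and
  \item for each transition $(s,a,\varphi)$ there is a transition
    $(s',a,\varphi')$ such that all $\mu\in\varphi$ match $\varphi'$ via
    $R$.
  \end{enumerate}
  We write $N\preceq N'$ if some $R\subseteq F(R)$ relates each initial
  state of $N$ to an initial state of $N'$. If $N$ is a PA, the greatest
  fixed point of $F$ is written $\models$. The set of \emph{implementations}
  of $N'$ is $\sem{N'}=\{P\text{ a PA}\mid P\preceq N'\}$.
\end{defi}

For a PA state $p$, let $p\models_0s$ if $s$ admits $V(p)$, and let
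${\models_{k+1}}=F({\models_k})$. These relations decrease with $k$. For a
given PA and APA they equal $\models$ for all large $k$. They depend only on
the part of the PA which is reachable from $p$, so we often speak of PA
states without naming the automaton. We build new PAs by taking finite
disjoint unions and adding fresh states.

Between two PAs we write $\sim_k$ for $\models_k$. This is bisimilarity up
to depth $k$, and $P\sim_kP'$ refers to the initial states. The
\emph{closure} of a set $\mathcal X$ of PAs is
\[
  \cl\mathcal X=\{P\mid\text{for each $k$ there is $P'\in\mathcal X$ with }P\sim_kP'\}.
\]

We next recall the distances of~\cite{DFLL14}, for APAs in SVNF. Throughout,
$\sup\emptyset=0$ and $\inf\emptyset=1$. For
$c:S\times S'\to\mathbb R_{\ge0}$, put
\[
  D_c(\varphi,\varphi')=\sup_{\mu\in\varphi}\ \inf_{\mu'\in\varphi'}\
  \min_{\omega}\sum_{x,y}\omega(x,y)\,c(x,y),
\]
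where $\omega$ ranges over the couplings of $\mu$ and $\mu'$. Let $Hc(s,s')$
be the larger of
\[
  \max_{(s,a,\varphi)}\ \min_{(s',a,\varphi')}D_c(\varphi,\varphi')
  \qquad\text{and}\qquad
  \max_{(s',a,\varphi')\text{ must}}\ \min_{(s,a,\varphi)\text{ must}}
  D_c(\varphi,\varphi').
\]
Call $s$ \emph{compatible} with $s'$ if $V(s)=V'(s')$ and none of these
minima is over an empty set. For PA states, this means that they have the
same valuation and enable the same actions. Fix $0<\lambda<1$. The distance
$d$ is the unique function with $d(s,s')=\lambda\,Hd(s,s')$ on compatible
pairs and $d(s,s')=1$ on the others. The \emph{syntactic} distance between
APAs and the \emph{thorough} distance between sets of PAs are
\[
  d(N,N')=\max_{s\in S_0}\min_{s'\in S_0'}d(s,s'),\qquad
  d_t(\mathcal X,\mathcal Y)=\sup_{P\in\mathcal X}\inf_{P'\in\mathcal Y}d(P,P').
\]

A limit-average distance is mentioned but not defined in~\cite{DFLL14}. We
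use the mean-payoff analogue of $d$. For PA states let $c_0=0$. Let
$c_{n+1}(p,p')=n+1$ if $p$ and $p'$ enable different actions, and otherwise
\[
  c_{n+1}(p,p')=[V(p)\ne V(p')]+Hc_n(p,p'),
\]
where the bracket is $1$ or $0$ according to its truth. Then $c_n\le n$. We
put $d^{\avg}=\limsup_nc_n/n$ and define $d_t^{\avg}$ from $d^{\avg}$ as
above.

\begin{lem}\label{le:closed}
  If $p\sim_kp'$, then $d(p,p')\le\lambda^k$, and $p'\models_ks$ implies
  $p\models_ks$. Consequently, $\cl\sem N=\sem N$ for every APA $N$.
\end{lem}

\begin{proof}
  Both claims are clear for $k=0$. If $p\sim_{k+1}p'$, then the two states
  are compatible, and each transition of either one is coupled on $\sim_k$
  with an equally labeled transition of the other. By induction
  $d(p,p')\le\lambda\cdot\lambda^k$, and gluing these couplings to those for
  $p'\models_{k+1}s$ gives $p\models_{k+1}s$. If $P\in\cl\sem N$, then for
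  each $k$ its initial state is $\models_k$-related to an initial state of
  $N$. For large $k$ this says that $P\in\sem N$.
\end{proof}

The next lemma shows that disjointness of two APAs is always visible at
small depth. Given APAs $M$ and $N$, let $C_0$ be the set of pairs
$(s,t)\in S_M\times S_N$ which admit a common valuation. Let $C_{k+1}$
consist of those $(s,t)\in C_k$ with the following property: for each must
transition of either state, there are an equally labeled transition of the
other state and some $\rho\in\Dist(C_k)$ whose marginals solve the two
constraints.

\begin{lem}\label{le:joint}
  Let $K=|S_M|\,|S_N|$. If $p\models_Ks$ and $p\models_Kt$ for some PA state
  $p$, then $(s,t)\in C_K$. If $(s,t)\in C_K$, then some PA state satisfies
  both $s$ and $t$.
\end{lem}

\begin{proof}
  We show by induction that $p\models_ks$ and $p\models_kt$ imply
  $(s,t)\in C_k$. The case $k=0$ is clear. At depth $k+1$, a must transition
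  of $s$ or $t$ is matched via $\models_k$ by a transition $\mu$ of $p$, and
  $\mu$ also matches a transition of the other state. Gluing the two
  couplings along $\mu$ gives $\rho$, which is supported on $C_k$ by
  induction.

  The sets $C_k$ decrease, so $C_K=C_{K+1}$. Turn $C_K$ into the state set
  of a PA, by giving each pair a common valuation and one transition $\rho$
  for each must transition of either component. The graph $R$ of each
  projection satisfies $R\subseteq F(R)$.
\end{proof}

\section{Difference Operators for Arbitrary APAs}

Fix APAs $N_1$ and $N_2$, with state sets $S_i$, initial states $S_0^i$ and
labelings $V_i$. We assume neither determinism nor SVNF. Let
$\Delta=\sem{N_1}\setminus\sem{N_2}$. Let $\Delta_K$ be the set of those
$P\in\sem{N_1}$ whose initial state $p_0$ has $p_0\not\models_Kt$ for all
$t\in S_0^2$. The sets $\Delta_K$ increase, and their union is $\Delta$.

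\subsection{Notation}

A \emph{reason} for $t\in S_2$ is an action or a must transition of $t$. For
a PA state $p$ and $k\ge1$, we say that
\begin{itemize}
\item the reason $a$ \emph{holds at depth $k$} if some $a$-transition of $p$
  matches no $a$-transition of $t$ via $\models_{k-1}$;
\item the reason $(t,a,\psi)$ \emph{holds at depth $k$} if no $a$-transition
  of $p$ matches $\psi$ via $\models_{k-1}$.
\end{itemize}
No reason holds at depth $0$, and a reason which holds at one depth holds at
all larger ones. We have $p\not\models_kt$ iff $t$ does not admit $V(p)$ or
some reason for $t$ holds at depth $k$.

Because of non-determinism, several states of $N_2$ may have to be violated
at once. Let $\mathcal D$ be the family of all subsets of $S_2$, or of those
with at most one element if $N_2$ is deterministic. In both cases,
$\mathcal D$ is closed under subsets and contains each set
$\{t\in S_0^2\mid v\in V_2(t)\}$. With $D$, it also contains each set
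$\suc_{D,a}(v)=\bigcup_{t\in D}\suc_{t,a}(v)$.

\begin{defi}
  A \emph{plan} is a triple $q=(s,v,r)$, where $s\in S_1$, $v\in V_1(s)$,
  and $r$ assigns a reason to each state of a set $\dom r\in\mathcal D$ of
  states which admit $v$. We write $s(q)=s$, $v(q)=v$ and
  \[
    T(q)=\dom r\cup\{t\in S_2\mid v\notin V_2(t)\}.
  \]
  The plan is \emph{initial} if $s\in S_0^1$ and $S_0^2\subseteq T(q)$. A PA
  state $p$ \emph{$k$-realizes} $q$, written $(p,q)\in Z_k$, if
  $p\models s$, $V(p)=v$, and $r(t)$ holds for $p$ at depth $k$ for all
  $t\in\dom r$.
\end{defi}

Let $Q$ be the set of plans. Let $n_1=\sum_{s\in S_1}|V_1(s)|$, and let
$\kappa$ be the largest number of must transitions at a state of $N_2$. Then
\begin{equation}\label{eq:size}
  |Q|\le n_1(1+|A|+\kappa)^{|S_2|},
\end{equation}
and $|Q|\le n_1(1+2|A||S_2|)$ if $N_2$ is deterministic. The following facts
are immediate from the definitions.
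\begin{itemize}
\item[(R1)] $Z_k\subseteq Z_{k+1}$. If $(p,q)\in Z_k$, then
  $p\not\models_kt$ for all $t\in T(q)$.
\item[(R2)] Suppose that $p\models s$, and that $D\in\mathcal D$ consists of
  states $t$ which admit $V(p)$ and have $p\not\models_kt$. Then $p$
  $k$-realizes a plan $(s,V(p),r)$ with $\dom r=D$.
\item[(R3)] $P\in\Delta_K$ iff the initial state of $P$ $K$-realizes an
  initial plan.
\end{itemize}

Let $Q_k$ be the set of plans which are $k$-realized by some PA state, and
let $Q_\infty=\bigcup_kQ_k$. The \emph{height} $h$ is the least $k$ with
$Q_k=Q_\infty$.

\subsection{The Over-Approximation}

For $\nu\in\Dist(Q)$, let $\nu_1$ be its image under $q\mapsto s(q)$. We say
that $\nu$ \emph{avoids} $\psi\subseteq\Dist(S_2)$ if it does not match
$\psi$ via
\[
  E=\{(q,t)\mid t\notin T(q)\}.
\]
Thus, if the successors of a state keep the promises made by their plans,
then no redistribution of their mass can solve $\psi$.

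For a plan $q=(s,v,r)$ and an action $a$, let $\Phi_{q,a}$ be the set of all
$\nu\in\Dist(Q)$ such that $\nu_1\in\varphi$ for some transition
$(s,a,\varphi)$ of $N_1$, and such that $\nu$ avoids $\psi$ whenever $r$
takes a value of the form $(t,a,\psi)$.

\begin{defi}\label{de:over}
  The APA $N^\circ$ has the plans as states and the initial plans as initial
  states. A plan $q=(s,v,r)$ admits only $v$, and has
  \begin{enumerate}
  \item for each action $a$, a may $a$-transition with constraint
    $\Phi_{q,a}$;
  \item for each must transition $(s,a,\varphi)$ of $N_1$, a must
    $a$-transition with constraint
    $\{\nu\in\Phi_{q,a}\mid\nu_1\in\varphi\}$;
  \item for each $t$ such that $r(t)$ is an action $a$, a must
    $a$-transition with constraint
    $\{\nu\in\Phi_{q,a}\mid\nu\text{ avoids $\psi$ for all transitions }(t,a,\psi)\}$.
  \end{enumerate}
  The APA $N^*=N_1\setminus^*N_2$ is obtained from $N^\circ$ by keeping only
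  the states in $Q_\infty$ and, in each constraint, the distributions
  supported on $Q_\infty$.
\end{defi}

If a relation $R$ involves only plans in a set $Q'$, then restricting the
constraints to $Q'$ does not affect matching via $R$. We use this without
further comment.

\begin{lem}\label{le:step}
  The following hold in $N^\circ$.
  \begin{enumerate}
  \item If $(p,q)\in F(R)$, then $(p,s(q))\in F(R_1)$ in $N_1$, where
    $R_1=\{(p',s(q'))\mid(p',q')\in R\}$. Hence $p\models q$, in $N^\circ$
    or in any restriction of it, implies $p\models s(q)$.
  \item $Z_{k+1}=F(Z_k)$ for all $k\ge0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (1), note that each $a$-transition of $p$ matches $\Phi_{q,a}$ via
  $R$, and hence matches an $a$-transition of $s(q)$ via $R_1$. The must
  transitions of $s(q)$ are matched because of clause~(2) of
  Definition~\ref{de:over}.

  For (2), write $q=(s,v,r)$, and first let $(p,q)\in F(Z_k)$. Then
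  $V(p)=v$, and $p\models s$ by (1). Suppose that $\mu\Subset_{Z_k}\nu$ and
  that $\mu$ matches $\psi$ via $\models_k$. Gluing along $\mu$ and using
  (R1), we see that $\nu$ matches $\psi$ via $E$. So if $\nu$ avoids $\psi$,
  then $\mu$ does not match $\psi$ via $\models_k$. Every $a$-transition of
  $p$ matches $\Phi_{q,a}$, hence the reasons $r(t)=(t,a,\psi)$ hold at
  depth $k+1$. By clause~(3), so do the reasons $r(t)=a$. Thus
  $(p,q)\in Z_{k+1}$.

  Conversely, let $(p,q)\in Z_{k+1}$ and $D=\dom r$. Consider transitions
  $(p,a,\mu)$ and $(s,a,\varphi)$ such that $\mu$ matches $\varphi$ via
  $\models$, by a coupling $\omega$. For $(p',s')$ in the support of
  $\omega$, use (R2) to choose a plan $g(p',s')$ with first component $s'$
  which is $k$-realized by $p'$ and whose reasons have the domain
  \[
    \{t'\in\suc_{D,a}(V(p'))\mid p'\not\models_kt'\}.
  \]
  Let $\nu=g_*\omega$. Then $\mu\Subset_{Z_k}\nu$ and $\nu_1\in\varphi$.

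  Let $(t,a,\psi)$ be a transition with $t\in D$. We claim that $\nu$ avoids
  $\psi$ if $\mu$ does not match $\psi$ via $\models_k$. Suppose that
  $\nu\Subset_E\mu_2\in\psi$. Gluing along $\nu$ gives a coupling of $\mu$
  and $\mu_2$. Each pair $(p',t')$ in its support has $\mu_2(t')>0$ and
  $t'\notin T(g(p',s'))$ for some $s'$. So $t'$ admits $V(p')$, and
  therefore lies in $\suc_{D,a}(V(p'))$. As $t'$ is not in the displayed
  domain, $p'\models_kt'$. Hence $\mu$ matches $\psi$ via $\models_k$, which
  proves the claim.

  Since the reasons $r(t)$ hold for $p$, the claim gives
  $\nu\in\Phi_{q,a}$. As $p\models s$, every transition $\mu$ of $p$ comes
  with a suitable $\varphi$, so it matches the transition in clause~(1).
  Every must transition $\varphi$ of $s$ comes with a suitable $\mu$, which
  then matches the transition in clause~(2). If $r(t)=a$, then by the claim,
  a transition $\mu$ which witnesses this reason matches the transition in
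  clause~(3). Thus $(p,q)\in F(Z_k)$.
\end{proof}

\begin{lem}\label{le:live}
  A plan lies in $Q_{k+1}$ iff each of its must constraints in $N^\circ$ has
  a solution supported on $Q_k$. Moreover,
  $h\le\min(|Q|,\,|S_1|2^{|S_2|})$.
\end{lem}

\begin{proof}
  The condition is necessary by Lemma~\ref{le:step}(2). For sufficiency,
  choose for each $q'\in Q_k$ a state $x(q')$ which $k$-realizes it. Add a
  fresh state $p$ with valuation $v(q)$ and, for each must transition of
  $q$, an equally labeled transition to $x_*\nu$, where $\nu$ is a solution
  supported on $Q_k$. Then $(p,q)\in F(Z_k)=Z_{k+1}$.

  The constraints depend on $\nu$ only through its image under
  $q\mapsto(s(q),T(q))$. So $Q_{k+1}$ is determined by the image $I_k$ of
  $Q_k$ under this map. If $I_0$ is empty, then no state of $N_1$ is
  satisfiable and all $Q_k$ are empty. Otherwise the increasing sequence
  $(I_k)$ has $I_k=I_{k+1}$ for some $k<\min(|Q|,|S_1|2^{|S_2|})$, and then
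  $Q_{k+1}=Q_{k+2}=\cdots$.
\end{proof}

An implementation of $N^*$ may postpone the violation of $N_2$ forever.
Since only realizable plans have been kept, however, it can be completed to
a true counterexample at any depth.

If $p\models q$ in $N^*$, a \emph{match} of $(p,q)$ is a pair of transitions
$(p,a,\mu)$ and $(q,a,\Phi)$ such that $\mu$ matches $\Phi$ via $\models$.
For each match we fix some $\nu\in\Phi$ and a coupling $\omega$ of $\mu$ and
$\nu$ on $\models$. Every transition of $p$ and every must transition of $q$
occurs in a match.

\begin{lem}\label{le:graft}
  If $p\models q$ in $N^*$, then for each $j\ge0$ there is a PA state $p'$
  with $p\sim_jp'$ which $(j+h)$-realizes $q$.
\end{lem}

\begin{proof}
  For $j=0$, take any state which $h$-realizes $q$. It has the valuation
  $v(q)=V(p)$. Assume the statement for $j$. For each pair $p_1\models q_1$,
  with $p_1$ in the PA of $p$, let $x(p_1,q_1)$ be the state which it
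  provides. Let $p'$ be a fresh state with valuation $V(p)$ and one
  transition $(p',a,x_*\omega)$ for each match of $(p,q)$. By construction,
  \[
    \mu\Subset_{\sim_j}x_*\omega\Subset_{Z_{j+h}}\nu .
  \]
  Hence $p\sim_{j+1}p'$ and $(p',q)\in F(Z_{j+h})=Z_{j+h+1}$.
\end{proof}

\begin{thm}\label{th:over}
  $\sem{N_1\setminus^*N_2}=\cl\Delta$.
\end{thm}

\begin{proof}
  We have $Z_K\subseteq Z_{K+1}=F(Z_K)$, and $Z_K$ involves only plans in
  $Q_\infty$. So $Z_K$ is contained in the satisfaction relation of $N^*$.
  By (R3), $\Delta\subseteq\sem{N^*}$, and Lemma~\ref{le:closed} gives
  $\cl\Delta\subseteq\sem{N^*}$. Conversely, if $P\in\sem{N^*}$, then
  Lemma~\ref{le:graft} and (R3) give, for each $j$, some
  $P'\in\Delta_{j+h}$ with $P\sim_jP'$.
\end{proof}

\subsection{The Under-Approximations}

Write $k^-=\max(k-1,0)$.

\begin{defi}
  The APA $N^K=N_1\setminus^KN_2$ has the states $(q,k)$ with $0\le k\le K$
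  and $q\in Q_k$. Such a state is initial if $q$ is initial and $k=K$. It
  has the valuation and the transitions of $q$ in $N^\circ$, where each
  constraint is restricted to the distributions supported on $Q_{k^-}$ and
  then transported along $q'\mapsto(q',k^-)$.
\end{defi}

\begin{thm}\label{th:under}
  For all $K\ge0$, we have $\sem{N^K}=\Delta_K$ and
  $N^K\preceq N^{K+1}\preceq N^*$.
\end{thm}

\begin{proof}
  We show that $p\models(q,k)$ iff $(p,q)\in Z_k$. The first claim then
  follows by (R3). The states with $k=0$ form a copy of the restriction of
  $N^\circ$ to $Q_0$. Here ``if'' holds because $Z_0\subseteq F(Z_0)$.
  ``Only if'' holds by Lemma~\ref{le:step}(1), because plans in $Q_0$ have
  $\dom r=\emptyset$. By induction, $p\models(q,k+1)$ iff
  $(p,q)\in F(Z_k)=Z_{k+1}$.

  Since the sets $Q_k$ increase, the refinements are witnessed by the
  relations $\{((q,k),(q,k'))\mid k\le k'\}$ and $\{((q,k),q)\}$, where each
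  transition is matched with its own copy.
\end{proof}

\subsection{Properties}

We can now state the main result. Note that $N^*$ and $N^K$ are in SVNF, so
that the syntactic distance applies to them.

\begin{thm}\label{th:main}
  Let $N_1$ and $N_2$ be arbitrary APAs.
  \begin{enumerate}
  \item For every APA $M$, we have $\Delta\subseteq\sem M$ iff
    $\sem{N^*}\subseteq\sem M$.
  \item The sets $\sem{N^K}$ increase with union $\Delta$. Every APA $M$
    with $\sem M\subseteq\Delta$ has $\sem M\subseteq\sem{N^K}$ for
    $K=|S_M||S_2|$.
  \item For all $K\ge h$,
    \[
      d(N^*,N^K)\le\lambda^{K-h},\qquad
      d_t(\Delta,\sem{N^K})\le d_t(\sem{N^*},\sem{N^K})\le\lambda^{K-h}.
    \]
    In particular, $d_t(\sem{N^*},\Delta)=0$.
  \item The following are equivalent:
    \begin{enumerate}
    \item $\Delta=\sem M$ for some APA $M$;
    \item among the sets $\sem M\subseteq\Delta$ there is a maximal one;
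    \item $N^*$ and $N_2$ have no common implementation;
    \item $\Delta=\sem{N^*}=\sem{N^K}$ for $K=|Q||S_2|$.
    \end{enumerate}
  \end{enumerate}
\end{thm}

\begin{proof}
  Item (1) follows from Theorem~\ref{th:over}, as $\sem M$ is closed.

  The first part of (2) is Theorem~\ref{th:under}. Let
  $\sem M\subseteq\Delta$, and let $P\in\sem M$ have the initial state
  $p_0$. If $p_0\models_Kt$ for some $t\in S_0^2$, then $M$ and $N_2$ have a
  common implementation by Lemma~\ref{le:joint}, which is impossible. So
  $P\in\Delta_K$.

  For (3), we show that $d(q,(q,k))\le\lambda^{k-h}$ for $q\in Q_\infty$ and
  $h\le k\le K$. This is trivial for $k=h$. For $k>h$ we have
  $Q_{k-1}=Q_\infty$, so the transitions of $(q,k)$ are exact copies of
  those of $q$ in $N^*$. The states are thus compatible, and coupling each
  distribution with its copy gives
  $d(q,(q,k))\le\lambda\max_{q'}d(q',(q',k-1))$. This proves the syntactic
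  bound. By Lemma~\ref{le:graft}, each $P\in\sem{N^*}$ has some
  $P'\in\Delta_K$ with $P\sim_{K-h}P'$, and then
  $d(P,P')\le\lambda^{K-h}$ by Lemma~\ref{le:closed}. The remaining claims
  follow from $\Delta_K\subseteq\Delta\subseteq\sem{N^*}$.

  In (4), (a) implies $\sem{N^*}\subseteq\Delta$ by (1), and hence (c).
  Since $\sem{N^*}\subseteq\sem{N_1}$, (c) implies $\sem{N^*}=\Delta$, and
  then (d) by (2). Clearly (d) implies (a), and (a) implies (b). Finally, by
  (2) a maximal $\sem M\subseteq\Delta$ equals $\Delta_K$ for all large $K$,
  and hence equals $\Delta$.
\end{proof}

Some offset in (3) is needed even for deterministic APAs. If $N_1$ and $N_2$
are paths of length $n$ which differ only in their last valuation, then
$\Delta\ne\emptyset$, but $N^K$ has no implementation for $K<n$. The same is
true of the under-approximations of~\cite{DFLL14}, so the bound
$\lambda^K/(1-\lambda)$ stated there also needs a proviso for small $K$.

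\subsection{Subtracting a Deterministic APA}

A deterministic $N_2$ is violated as soon as a successor of arbitrarily
small probability violates the corresponding state. This makes the
convergence finite.

\begin{thm}\label{th:det}
  Let $N_1$ be arbitrary and $N_2$ deterministic. Then
  $h\le|Q|\le n_1(1+2|A||S_2|)$, and
  \[
    \sem{N^{h+1}}\subseteq\Delta\subseteq\sem{N^*},\qquad
    d_t(\sem{N^*},\sem{N^{h+1}})=d_t^{\avg}(\sem{N^*},\sem{N^{h+1}})=0 .
  \]
\end{thm}

\begin{proof}
  Only the distances remain to be shown. Let $P\in\sem{N^*}$, with initial
  state $p$ and $p\models q$ for an initial plan $q=(s,v,r)$. Let
  $0<\epsilon<1$. For each $q'\in Q_\infty$ choose a state $x(q')$ which
  $h$-realizes it. As in the proof of Theorem~\ref{th:over},
  $x(q')\models q'$ in $N^*$. To the disjoint union of $P$ and these PAs,
  add a fresh initial state $p_\epsilon$ with valuation $v$. For each match
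  of $(p,q)$, give it an $a$-transition to
  \[
    \mu_\epsilon=(1-\epsilon)\mu+\epsilon\,x_*\nu .
  \]
  There is a coupling of $\mu$ and $\mu_\epsilon$ with mass at least
  $1-\epsilon$ on the diagonal. So $d(p,p_\epsilon)\le\epsilon$ and
  $c_{n+1}(p,p_\epsilon)\le\epsilon n$, whence
  $d^{\avg}(p,p_\epsilon)\le\epsilon$. By (R3), it suffices to show that
  $p_\epsilon$ $(h+1)$-realizes $q$. We have
  $\mu_\epsilon\Subset_{\models}\nu$, so $p_\epsilon\models q$ and therefore
  $p_\epsilon\models s$.

  Let $(t,a,\psi)$ be a transition of $N_2$ such that $\nu$ avoids $\psi$.
  We claim that $\mu_\epsilon$ does not match $\psi$ via $\models_h$.
  Suppose that $\mu_\epsilon\Subset_{\models_h}\mu_2\in\psi$. By
  determinism, the coupling sends all the mass of a state with valuation $w$
  to the unique element $\sigma(w)$ of $\suc_{t,a}(w)$. The distributions
  $\mu_\epsilon$ and $\nu$ induce the same distribution on valuations, so
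  $\mu_2$ is the image of $\nu$ under $q'\mapsto\sigma(v(q'))$. If
  $\nu(q')>0$, then $\mu_\epsilon(x(q'))>0$, and thus
  $x(q')\models_h\sigma(v(q'))$. By (R1), $\sigma(v(q'))\notin T(q')$. Hence
  $\nu\Subset_E\mu_2$, a contradiction.

  If $r(t)=(t,a,\psi)$, then the claim applies to all $a$-transitions of
  $p_\epsilon$, since all their $\nu$ lie in $\Phi_{q,a}$. If $r(t)=a$, it
  applies to a match containing the must transition of clause~(3). So all
  reasons of $q$ hold for $p_\epsilon$ at depth $h+1$.
\end{proof}

\subsection{Lower Bounds}\label{se:lower}

The bounds in this section apply to all APAs, however they are constructed.
The first one shows that the exponent $|S_2|$ in~\eqref{eq:size} cannot be
lowered below $|S_2|-1$.

\begin{thm}\label{th:size}
  For all $n\ge1$ and $m\ge2$ there are APAs with $n_1=1$, $|S_2|=n+1$,
  $\kappa=m$ and $|A|=mn$ such that every APA $M$ with
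  $d_t(\Delta,\sem M)<1$ and $d_t(\sem M,\Delta)<1$ has at least $m^n$
  states.
\end{thm}

\begin{proof}
  Let $AP=\emptyset$, let all states admit the only valuation, and split $A$
  into blocks $A_1,\dots,A_n$ of size $m$. The APA $N_1$ has a single state
  $u$ with a may loop for every action, so all PAs implement it. The APA
  $N_2$ consists of $u$ and of initial states $t_1,\dots,t_n$. For every
  action $a$, the state $t_i$ has an $a$-transition to $u$, which is a must
  transition iff $a\in A_i$. Thus $P\in\Delta$ iff its initial state enables
  no complete block.

  PAs at distance less than $1$ initially enable the same actions. So no
  implementation of $M$ initially enables a complete block. Also, for each
  of the $m^n$ ways to omit one action from every block, some implementation
  of $M$ initially enables exactly the remaining actions. Suppose that two
  of these satisfy the same initial state of $M$. Then so does a fresh state
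  which carries the initial transitions of both. This state enables a
  complete block, a contradiction.
\end{proof}

The next theorem shows that Theorem~\ref{th:det} fails without determinism.
It also shows that an under-approximation with error $\epsilon$ may need
$\Omega(\log(1/\epsilon))$ states. For fixed $N_1$, $N_2$ and $\lambda$,
this is the order achieved by $N^K$.

\begin{thm}\label{th:rate}
  There are a deterministic $N_1$ and a non-deterministic $N_2$, with two
  states each, such that for every APA $M$:
  \begin{enumerate}
  \item if $\sem M\subseteq\Delta$, then
    $d_t(\Delta,\sem M)\ge\lambda^{2|S_M|}$ and
    $d_t^{\avg}(\Delta,\sem M)=1$;
  \item if $\sem M\supseteq\Delta$, then $d_t^{\avg}(\sem M,\Delta)=1$.
  \end{enumerate}
\end{thm}

\begin{proof}
  There are two actions $a,b$ and two valuations $\alpha,\beta$, and every
  state has one must transition for each action. In $N_1$, the initial state
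  admits $\alpha$ and its transitions are unconstrained. The other state
  admits $\beta$ and loops. In $N_2$, a state $u$ admits both valuations and
  loops. The initial state $t$ admits $\alpha$, its $b$-transition leads to
  $u$, and its $a$-transition has the constraint $\mu(t)>0$.

  Let $y$ be a reachable state of an implementation of $N_1$. Then $y$ and
  its successors satisfy $u$. If $V(y)=\beta$, then all successors of $y$
  have valuation $\beta$. If $V(y)=\alpha$, then $y\not\models_{k+1}t$ iff
  some $a$-transition of $y$ is supported on states $y'\not\models_kt$.

  Let $P_\infty$ consist of a single $\alpha$-state $z$ with loops. Let
  $P_n$ have the states $z$ and $0,\dots,n$, with $0$ initial. Each $i<n$
  has valuation $\alpha$, an $a$-transition to $i+1$ and a $b$-transition to
  $z$. The state $n$ has valuation $\beta$ and loops. Then $P_n\in\Delta$
  and $P_\infty\sim_{n-1}P_n$, so $P_\infty\in\cl\Delta$.

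  We claim that if $y\not\models_kt$, and $x$ is $z$ or a state $i$ with
  $i+k<n$, then
  \[
    d(x,y)\ge\lambda^k\qquad\text{and}\qquad
    c_j(x,y)\ge j-k\quad\text{for all }j.
  \]
  If $V(y)=\beta$, then $d(x,y)=1$, and following $b$-transitions shows that
  $c_j(x,y)=j$. This covers $k=0$. Otherwise, take an $a$-transition of $y$
  supported on states $y'\not\models_{k-1}t$. It has to be compared with the
  only $a$-transition of $x$, and the claim follows by induction on $k$.

  In (1), $\sem M\subseteq\Delta_K$ for $K=2|S_M|$ by
  Theorem~\ref{th:main}(2), and we apply the claim to $P_{K+1}$. In (2),
  $P_\infty\in\sem M$ by Lemma~\ref{le:closed}, and the claim gives
  $d^{\avg}(P_\infty,P)=1$ for every $P\in\Delta$.
\end{proof}

Finally, the offset $h$ in Theorem~\ref{th:main}(3) has to be exponential.

\begin{prop}
  For every $n\ge1$ there are APAs with $|S_1|=1$ and $|S_2|=3n+1$ such that
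  $\Delta\ne\emptyset$, but $\Delta_K=\emptyset$ for all $K<2^n-1$. Hence
  every APA $M$ with $\emptyset\ne\sem M\subseteq\Delta$ has at least
  $(2^n-1)/(3n+1)$ states.
\end{prop}

\begin{proof}
  We use one action and valuations $v_1,\dots,v_n$. The state of $N_1$
  admits all $v_i$ and has a must loop. The APA $N_2$ has a state $u$ which
  admits all $v_i$, and groups $G_j=\{x_j,y_j,z_j\}$ of initial states, for
  $1\le j\le n$. The states $x_j$, $y_j$ and $z_j$ admit the $v_i$ with
  $i<j$, $i=j$ and $i>j$, respectively. Every state has a may transition to
  $u$. In addition, $x_j$ has a must transition with constraint
  $\mu(G_j)>0$, and $y_j$ has one with constraint
  $\mu(\bigcup_{i<j}G_i)>0$.

  Say that a state $p$ satisfying $N_1$ \emph{fails} $J\subseteq\{1,\dots,n\}$
  at depth $k$ if $p\not\models_kt$ for all $t\in\bigcup_{j\in J}G_j$. Let
  $J\ne\emptyset$ and $V(p)=v_i$. Then $p$ does not fail $J$ at depth $0$.
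  It fails $J$ at depth $k+1$ iff $i\le\min J$ and all its successors fail
  $J'$ at depth $k$. Here $J'=J$ if $i<\min J$, and
  $J'=(J\setminus\{i\})\cup\{1,\dots,i-1\}$ if $i=\min J$. The number
  $\sum_{j\in J}2^{j-1}$ is unchanged in the first case and decreases by one
  in the second. Hence failing $\{1,\dots,n\}$ requires depth $2^n-1$, and
  the path which always chooses $i=\min J$ achieves this. The last claim
  follows from Theorem~\ref{th:main}(2).
\end{proof}

\section{Counter-Example Generation and Complexity}

The sets $Q_k$ also yield a single counterexample. For $q\in Q_\infty$, let
$k(q)$ be the least $k$ with $q\in Q_k$. Each must constraint of $q$ has a
solution supported on $Q_{k(q)^-}$, by Lemma~\ref{le:live} and
$Q_0\subseteq Q_1$. Choosing one such solution for each must transition
turns $Q_\infty$ into the state set of a PA, with valuations $v(q)$.

\begin{prop}
  In this PA, each state $q$ $k(q)$-realizes the plan $q$. Hence, if
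  $\Delta\ne\emptyset$, then $\Delta$ contains a PA with at most $|Q|$
  states.
\end{prop}

\begin{proof}
  The identity $R$ on $Q_0$ satisfies $R\subseteq F(R)$, so the case
  $k(q)=0$ follows from Lemma~\ref{le:step}(1). The others follow by
  induction from Lemma~\ref{le:step}(2). Now apply (R3).
\end{proof}

To discuss algorithms, we need a syntax. A constraint is \emph{polynomial}
if it is given as a Boolean combination of inequalities between terms built
from the probabilities, binary integers, sums and products. It is
\emph{linear} if these terms are linear. Admitted valuations are listed
explicitly. ``Exponential'' means $2^{n^{O(1)}}$ for inputs of length $n$.

The class $\sER$ consists of the problems which reduce in polynomial time to
the truth of an existential sentence over the reals whose syntax tree is
described by a Boolean circuit. It lies between NEXPTIME and
EXPSPACE~\cite{ZBL23}, and it equals non-deterministic exponential time on
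the real RAM~\cite{BDLZ24}. We use two further results. The existential
theory of the reals is in PSPACE~\cite{Can88}. A single block of real
quantifiers can be eliminated in time exponential in the length of the
formula~\cite{BPR96}.

\begin{thm}\label{th:complexity}
  Let $N_1$ and $N_2$ have polynomial constraints.
  \begin{enumerate}
  \item The APAs $N^*$ and $N^K$, for $K$ in binary, can be computed in
    exponential space. Their constraints are polynomial, and linear if those
    of $N_1$ and $N_2$ are. Whether $\Delta$ is the implementation set of an
    APA can be decided in exponential space.
  \item Deciding whether $\Delta\ne\emptyset$, that is, whether thorough
    refinement fails, is $\sER$-complete. For linear constraints it is
    NEXPTIME-complete. Both lower bounds hold for deterministic $N_1$.
  \end{enumerate}
\end{thm}

The proof is given in the appendix. Any over-approximation $M$ with
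$d_t(\sem M,\Delta)<1$ has an implementation iff $\Delta\neq\emptyset$. So
the problem in (2) is inherent in computing approximate differences.

\section{Conclusion}

We have shown that any two APAs have a least APA containing their
difference, and a chain of under-approximations which dominates all others
and converges to it. Determinism of the subtracted specification is not
needed for the existence of these operators, but it governs their cost. With
it, the operators have polynomially many states, and distance zero is
reached after finitely many steps, also in the limit average. Without it,
they can be exponentially large, the limit need not be attained, and
limit-average approximation can be impossible.

Our examples leave two restricted cases open. The hardness proof uses a
non-convex constraint, so it does not settle the complexity for convex ones.
Theorem~\ref{th:rate} uses a strict inequality, so it does not settle
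limit-average approximation for non-deterministic APAs with closed
constraints.

\appendix

\section*{Appendix: Proof of Theorem~\ref{th:complexity}}

\subsection*{Eliminating quantifiers}

We first show that ``$\nu$ avoids $\psi$'' has a quantifier-free description
which is computable in exponential time, and which is linear if $\psi$ is.
Let $n=|S_2|$ and $B(\nu)=\{x\in\Dist(S_2)\mid\nu\Subset_Ex\}$. We have to
express that $B(\nu)\cap\psi=\emptyset$. This holds if $\nu$ gives positive
mass to a plan with $T(q)=S_2$, so assume that it does not.

For a linear order $\pi$ on $S_2$, let $x_\pi(\nu)$ be obtained by moving
the mass of each plan $q$ to the first state outside $T(q)$. This point is
linear in $\nu$. Every linear functional attains its maximum on the polytope
$B(\nu)$ at some $x_\pi(\nu)$, as one sees by ordering the states by
decreasing coefficient. So $B(\nu)$ is the convex hull of these points. By
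Carath\'eodory's theorem, it is the union of the convex hulls of $n$ of them
at a time. The statement that the convex hull of $n$ given points misses
$\psi$ is a universal formula of polynomial length. Eliminate its
quantifiers, substitute each of the $(n!)^n$ tuples of points $x_\pi(\nu)$,
and take the conjunction.

For linear $\psi$ we argue differently. By the max-flow min-cut theorem,
$B(\nu)$ is cut out of $\Dist(S_2)$ by the inequalities
\[
  x(X)\ge\nu(\{q\mid S_2\setminus T(q)\subseteq X\}),\qquad X\subseteq S_2 .
\]
Put $\psi$ into disjunctive normal form. Each disjunct, together with the
description of $B(\nu)$, is a system of weak and strict inequalities in $x$.
Its matrix $G$ is constant, and its right-hand side is affine in $\nu$. By
Motzkin's transposition theorem~\cite{Sch86}, the system is infeasible iff
some $y\ge0$ with $yG=0$ combines its rows into a false inequality. One may
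take $y$ on an extreme ray of this cone, since a sum of true inequalities is
true. Extreme rays have at most $n+1$ non-zero entries, so they can be
listed in exponential time. Each of them gives one linear inequality in
$\nu$.

\subsection*{Upper bounds}

By the above and~\eqref{eq:size}, $N^\circ$ can be computed in exponential
time. The set $Q_0$ consists of the plans $(s,v,\emptyset)$ for which $s$ is
satisfiable, since the valuation of a fresh initial state can be chosen
freely in $V_1(s)$. It can be computed in polynomial space by
Lemma~\ref{le:joint}, with $M=N=N_1$. By Lemma~\ref{le:live}, all $Q_k$ are
then obtained from exponentially many existential sentences of exponential
length. This gives $N^*$ and $N^K$ in exponential space. Condition (c) of
Theorem~\ref{th:main}(4) is decided in the same way, by applying
Lemma~\ref{le:joint} to $N^*$ and $N_2$. This proves (1).

By Lemma~\ref{le:live} and (R3), $\Delta\ne\emptyset$ iff there is a list of
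distinct plans, ending in an initial one, in which each plan either lies in
$Q_0$ or has solutions to all its must constraints supported on earlier
plans. A real RAM can guess the list and the solutions and check them in
exponential time. For linear constraints, a Turing machine can instead guess
the truth values of the atomic formulas and solve the resulting systems of
linear inequalities. This proves the upper bounds in (2).

\subsection*{Lower bounds}

A \emph{system} has variables $z_i\in[0,1]$ for $i\in\{0,1\}^\ell$. It is
given by a Boolean circuit which maps each of its inputs to a condition
$(z_{i_1},z_{i_2},z_{i_3})\in\Gamma$, where $\Gamma$ comes from a fixed
finite list of semi-algebraic relations.

Solvability of systems is NEXPTIME-hard for linear relations. Indeed,
succinct 3-SAT is NEXPTIME-complete~\cite{PY86}, and we may read $z_i\ge1/2$
as ``true''. For polynomial relations it is $\sER$-hard. To see this, take
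one variable for each variable and for each node of the succinctly given
sentence. Let $z\in(0,1)$ code the real number $1/(1-z)-1/z$, and code truth
values by the reals $0$ and $1$. Impose one condition for each node, which
relates it to its at most two children or to the variable labeling it, and
require the root to be true.

It remains to construct from a system, in polynomial time, APAs with
$\Delta\ne\emptyset$ iff the system is solvable. Their constraints must be
linear if the relations are.

\smallskip\noindent\emph{The automata.}
The actions are $a,a_1,\dots,a_{\ell+1}$. The deterministic APA $N_1$ has
states $s,s_0,\dots,s_6,e$, which admit distinct single valuations. The
initial state $s$ has one must $a$-transition, whose constraint gives
probability $1/7$ to each $s_b$. Each $s_b$ has a may $a_k$-transition to
$e$ for every $k$, and $e$ has no transitions.

The APA $N_2$ contains $e$ and copies $f_0,\dots,f_g$ of $s_0$, where the
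polynomially bounded number $g$ is chosen below. For $1\le b\le6$,
$1\le k\le\ell+1$ and $c\in\{0,1\}$, it contains a copy $t_{b,k,c}$ of $s_b$
whose $a_k$-transition is deleted if $c=0$ and made a must transition if
$c=1$. Its initial state has the valuation of $s$ and one must
$a$-transition, with a constraint $\psi$ defined below. An implementation of
$N_1$ thus lies in $\Delta$ iff one of its initial transitions $\mu$ does
not match $\psi$ via $\models$.

A PA state which satisfies $s_b$, for $b\ge1$, has a \emph{code}
$\xi\in\{0,1\}^{\ell+1}$ which records the actions it enables. The states of
$N_2$ which it satisfies are exactly those in
$X_{b,\xi}=\{t_{b,k,\xi_k}\mid1\le k\le\ell+1\}$. We write codes as pairs
$(i,c)$ with $i\in\{0,1\}^\ell$. Let $C=7\cdot2^\ell$, and let $w_b(\xi)/C$
be the mass which $\mu$ gives to the states that satisfy $s_b$ and have code
$\xi$. Then $\sum_\xi w_b(\xi)=2^\ell$ for each $b$, and all non-negative
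families with these sums arise from implementations of $N_1$. We need two
facts about the distributions $x$ with $\mu\Subset_{\models}x$.
\begin{itemize}
\item[(A)] Each of them has $C\,x(X_{b,\xi})\ge w_b(\xi)$ for all $b$ and
  $\xi$.
\item[(B)] For any codes $\xi^1,\dots,\xi^6$, one of them has
  $C\,x(X_{b,\xi^b})=w_b(\xi^b)$ for all $b$. Independently of this, the
  numbers $y_j=7g\,x(f_j)$, for $1\le j\le g$, can be given any values in
  $[0,1]$.
\end{itemize}
Fact (A) is clear. For (B), a state whose code differs from $\xi^b$
satisfies a state outside $X_{b,\xi^b}$, and we send its mass there. The
mass satisfying $s_0$ can be spread freely over the $f_j$, with $f_0$ taking
what remains.

\smallskip\noindent\emph{The constraint.}
The constraint $\psi$ on $x$ says that the numbers $y_j$ spell out codes
$\xi^1,\dots,\xi^6$ such that, with $u_b=C\,x(X_{b,\xi^b})$, one of the
following holds.
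\begin{itemize}
\item[(I)] For some $b\ne b'$ and some $i$, we have $\xi^b=(i,1)$,
  $\xi^{b'}=(i,0)$ and $u_b+u_{b'}<1$.
\item[(II)] The $y_j$ also spell out an input of the circuit, whose output
  is the condition $(z_{i_1},z_{i_2},z_{i_3})\in\Gamma$. For $k=1,2,3$, we
  have $\xi^{2k-1}=(i_k,1)$, $\xi^{2k}=(i_k,0)$ and $u_{2k-1}+u_{2k}=1$.
  Moreover, $(u_1,u_3,u_5)\notin\Gamma$.
\end{itemize}
This can be written as a quantifier-free formula of polynomial size. We let
the $y_j$ hold the bits of the codes, the input bits and gate values of the
circuit, and the $6(\ell+1)$ numbers $x(t_{b,k,\xi^b_k})$. Each of the
latter is checked by a case distinction on one bit, and each $u_b$ is linear
in them. This fixes $g$. The formula is linear if the relations $\Gamma$
are.

\smallskip\noindent\emph{Correctness.}
Given a solution $z$, choose $\mu$ with $w_b(i,1)=z_i$ and $w_b(i,0)=1-z_i$
for all $b$. Let $\mu\Subset_{\models}x$. By (A), case (I) is impossible. In
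case (II), fact (A) and the equations $u_{2k-1}+u_{2k}=1$ force
$u_{2k-1}=z_{i_k}$, so that $(u_1,u_3,u_5)\in\Gamma$, a contradiction. Thus
$\mu$ does not match $\psi$, and $\Delta\ne\emptyset$.

Conversely, suppose that $\mu$ does not match $\psi$. By (B) and (I),
\[
  w_b(i,1)+w_{b'}(i,0)\ge1\qquad\text{for all $i$ and all }b\ne b'.
\]
Fix $b\neq b'$, and add these inequalities over all $i$ and both orders of
$b$ and $b'$. Both sides sum to $2\cdot2^\ell$, so all of them are
equalities. Comparing any two indices $b$ with a third one shows that
$z_i=w_b(i,1)$ does not depend on $b$, and then $w_b(i,0)=1-z_i$ for all
$b$. In particular $z_i\in[0,1]$. If $z$ violated a condition of the system,
then (B) would provide an $x$ with $\mu\Subset_{\models}x$ which satisfies
(II). Hence $z$ is a solution. \qed

\end{document}
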